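\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\KS}{\mathbf{KS}^{\mathrm{red}}}
\newcommand{\fT}{\mathbf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On orders of embedding and analytic compactifications of conical ends:
two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
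\maketitle

\begin{abstract}
We give short proofs of two theorems of Chi Li on asymptotically conical
complex manifolds. The first equates the order of comfortable embedding of an
ample divisor with the order, and with minus the weight, of the associated
deformation of its cone. We prove it by taking the homogeneous part of one
derivation, and the argument also covers curves in surfaces. The second
compactifies a complex structure that approaches a cone at any positive rate,
and gives the sharp order of embedding of the divisor at infinity. We prove it
by passing to a cyclic branched cover of high degree. There the complex
structure extends differentiably across the divisor, so the classical
Newlander--Nirenberg theorem applies as it stands.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The Calabi--Yau metrics of Tian--Yau \cite{TY} on the complement of an ample
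divisor $D\subset X$ are asymptotic to a cone. Li \cite{Li} showed that the rate
at which the complex structure converges is governed by how closely a
neighborhood of $D$ resembles the normal bundle $N_D$. His paper contains two
theorems: one computes this order of resemblance from a deformation of the
cone, and the other recovers the divisor and the order from the rate. Our
purpose is to give short proofs of both.

We begin with the relevant notion of order. It was introduced by
Abate--Bracci--Tovena \cite{ABT}, following Grauert \cite{Gra}, and we use it in
its coordinate form \cite[Theorem 3.5]{ABT}. Throughout, $\cI$ is the ideal
sheaf of $D$.

\begin{defn}\label{def-cft}
Let $k\ge1$. A smooth divisor $D$ in a complex $n$-fold $X$ is
$(k-1)$-comfortably embedded if it is covered by charts
$(\xi_\alpha,z_\alpha)\in\bC\times\bC^{n-1}$ of $X$, with
$D=\{\xi_\alpha=0\}$, whose transition functions have the form
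\begin{equation}\label{eq-cft}
\xi_\beta\equiv a_{\beta\alpha}(z_\alpha)\,\xi_\alpha \mod \cI^{k+1},
\qquad
z_\beta\equiv \phi_{\beta\alpha}(z_\alpha) \mod \cI^{k}.
\end{equation}
We write $m(X,D)$ for the supremum of all such $k$.
\end{defn}

For an ample line bundle $L$ on a projective manifold $D$, let
$C(D,L)=\Spec\bigoplus_{d\ge0}H^0(D,L^d)$ be the affine cone and $o$ its vertex.

Now let $D$ be a smooth ample divisor in a projective manifold $X$. Blow up
$D\times\{0\}$ in $X\times\bC$, contract the strict transform of
$X\times\{0\}$, and remove the strict transform of $D\times\bC$. The result is a
flat affine family $\cX^\circ\to\bC$. Let $\Ord(\cX^\circ)$ be its order of
deformation and $w(\cX^\circ)$ the weight of its reduced Kodaira--Spencer class.
These are recalled in Section \ref{sec-def}.

\begin{thm}[{\cite[Theorem 1.5]{Li} for $\dim X\ge3$}]\label{thm-wt}
Assume that $\dim X\ge2$ and that the central fibre of $\cX^\circ$ is
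$C(D,N_D)$. Then
\[
m(X,D)=\Ord(\cX^\circ)=-w(\cX^\circ).
\]
\end{thm}

Li's proof develops a Kodaira--Spencer theory of higher order on an annulus in
the cone. It compares that theory with Schlessinger's through an extension
theorem of Andreotti--Grauert, and matches the resulting class with the
obstruction classes of \cite{ABT}. Kodaira vanishing requires $\dim X\ge3$ there,
and Li expected the statement to hold for surfaces as well. Conlon--Hein
\cite[Appendix IV]{CH2} later extended the inequality
$m(X,D)\ge\Ord(\cX^\circ)$ to orbifolds, and they use it in all dimensions
$\ge2$. Our proof needs no obstruction theory on $D$ or on the annulus. We show
that both numbers measure how far the section ring of $X$ splits over that of
$D$.

We turn to the compactification problem. Let $h$ be a Hermitian metric of
negative curvature on $L^{-1}$, viewed as the squared norm function on
$C(D,L)$. For $\delta>0$, the form $\omega_0=\sqrt{-1}\partial\bar\partial
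h^\delta$ defines a K\"ahler cone metric $g_0$, whose radius $r$ is a constant
multiple of $h^{\delta/2}$. Inversion in the fibres identifies
$C(D,L)\setminus\{o\}$ with the complement of the zero section $D$ in $L$, so
that $D$ lies at $r=\infty$. Let $\overline U$ be an open neighborhood of $D$ in
$L$, let $U=\overline U\setminus D$, and let $J_0$ be the standard complex
structure.

\begin{thm}[{\cite[Theorem 1.6]{Li}}]\label{thm-cpt}
Let $J$ be a complex structure on $U$ such that, for some $\lambda>0$,
\begin{equation}\label{eq-decay}
|\nabla_{g_0}^j(J-J_0)|_{g_0}=O(r^{-\lambda-j})\quad\text{for all }j\ge0.
\end{equation}
Then $(U,J)$ extends to a complex manifold structure on the topological space
$\overline U$. In this structure $D$ is a smooth divisor with normal bundle $L$,
and it is $(m-1)$-comfortably embedded, where $m=\lceil\delta\lambda\rceil$.
\end{thm}

The difficulty is that, in a fibre coordinate $\xi$, the tensor $J-J_0$ is only
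$O(|\xi|^{\delta\lambda-1})$, which may be unbounded. Li deals with this by
reworking the proof of Newlander--Nirenberg \cite{NN} in anisotropic weighted
H\"older spaces. Conlon--Hein \cite[Appendix A]{CH1} deduce the existence of the
extension from the cylindrical theorem of Haskins--Hein--Nordstr\"om
\cite[Theorem 3.1]{HHN}. That theorem first constructs a gauge in which the
fibres are holomorphic punctured discs, then proves regularity of $J$ in this
gauge, and then applies \cite{NW}. For a different model at infinity, with slower
decay, Hein--Sun--Viaclovsky--Zhang \cite{HSVZ} compactify by means of
H\"ormander's $L^2$ estimates.

We use the substitution $\xi=\tau^N$ instead. It turns the exponent
$\delta\lambda-1$ into $N\delta\lambda-1$, so for large $N$ the pulled back
structure extends across $\tau=0$ with as many derivatives as we wish. The
ordinary Newlander--Nirenberg theorem gives a chart upstairs, Taylor's formula
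normalizes it, and averaging makes it descend. No gauge fixing and no weighted
estimate for $\bar\partial$ is needed.

\begin{rem}
The tools are classical. The averaging is H.~Cartan's linearization of finite
group actions \cite{Car}. Splitting a ring by a derivation with $V(t)=1$ goes
back to Zariski \cite{Zar}, and derivations of weight $-1$ on section rings were
used by Wahl \cite{Wahl}. Barron--Francis \cite{BF} use singular changes of
coordinates, including a power map, to reduce an integrability problem on
$b$-manifolds to the classical one; their perturbation already vanishes to
infinite order. The last step of our proof of Theorem \ref{thm-cpt}, which rounds
up the order of vanishing of the transition functions, is taken from \cite{Li}.
\end{rem}

The paper is arranged as follows. Section \ref{sec-def} expresses the order and
the weight of a graded deformation through splittings of its coordinate ring.
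Section \ref{sec-ample} applies this to an ample divisor and proves Theorem
\ref{thm-wt}. Section \ref{sec-cpt}, which is independent of the preceding two,
proves Theorem \ref{thm-cpt}. The appendices state the Newlander--Nirenberg
theorem in the form we use and check that the reduced Kodaira--Spencer class is
well defined. No result of \cite{Li} is assumed.

\section{Preliminaries on graded deformations}\label{sec-def}

In this section we show that a graded deformation which is trivial to some order
is trivial to that order in a graded way, and we read off its weight.

Let $R=\bigoplus_{d\ge0}R_d$ be a finitely generated graded algebra with
$R_0=\bC$. Let $t\in R_1$ be a nonzerodivisor and put $A=R/tR$. Then
$t:\cZ=\Spec R\to\bC$ is a flat deformation of $Z=\Spec A$. We assume that $Z$ is
smooth away from the vertex, and we write $R^\an$ and $A^\an$ for the analytic
local rings at the vertex.

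\subsection{Order of deformation via splittings}

A \emph{trivialization modulo $t^k$} is an isomorphism of $\bC[t]$-algebras
$A^\an[t]/(t^k)\to R^\an/(t^k)$ that is the identity modulo $t$. As in
\cite[\S2.3]{Li}, the \emph{order} $\Ord(\cZ)$ is the supremum of the $k$ for
which one exists. A \emph{splitting of order $k$} is a homomorphism of graded
algebras $\sigma:A\to R/(t^k)$ that is a right inverse to the projection.

\begin{lem}\label{lem-ord}
We have $\Ord(\cZ)\ge k$ if and only if there is a splitting of order $k$.
\end{lem}

\begin{proof}
A splitting extends to a map $A[t]/(t^k)\to R/(t^k)$. This map is bijective on
each successive quotient $(t^j)/(t^{j+1})\cong A$, so it is an isomorphism, and
it induces a trivialization.

Conversely, take a trivialization modulo $t^k$; we may assume $k\ge2$. It carries
$\partial/\partial t$ to a derivation $V':R^\an/(t^k)\to R^\an/(t^{k-1})$ with
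$V'(t)=1$. Germs have Taylor expansions into homogeneous components. For
$f\in R/(t^k)$ homogeneous of degree $d$, let $V(f)$ be the component of degree
$d-1$ of $V'(f)$. Taking components in the Leibniz rule shows that
\[
V:R/(t^k)\longrightarrow R/(t^{k-1})
\]
is a derivation of degree $-1$ with $V(t)=1$.

Since $V(t^jf)=jt^{j-1}f+t^jV(f)$, the map
$(t^j)/(t^{j+1})\to(t^{j-1})/(t^j)$ induced by $V$ is multiplication by $j$ on
$A$, for $1\le j\le k-1$. Hence $V$ maps $(t)/(t^k)$ bijectively onto
$R/(t^{k-1})$, and so
\[
R/(t^k)=\ker V\oplus (t)/(t^k).
\]
Thus the graded subalgebra $\ker V$ projects isomorphically onto $A$. The inverse
of this projection is a splitting.
\end{proof}

\subsection{Weight of the reduced Kodaira--Spencer class}\label{sec-KS}

Write $A=\bC[x_1,\dots,x_M]/I$, with the $x_i$ homogeneous of positive degree.
The space of first order deformations of $Z$ is (see \cite{Art})
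\[
\fT^1_Z=\operatorname{Hom}_A(I/I^2,A)\Big/
\Big\{f\mapsto\textstyle\sum_i v_i\,\partial f/\partial x_i\ :\ v_i\in A\Big\}.
\]
It is supported at the vertex, so it is unchanged if we use $A^\an$ in place of
$A$. A class has \emph{weight} $j$ if it is represented by a homomorphism that
raises degrees by $j$.

Suppose that $k=\Ord(\cZ)$ is finite. Choose a trivialization modulo $t^k$ and
lift the images of the $x_i$ to $y_i\in R^\an$. For $f\in I$ we have
$f(y)\in(t^k)$, and we define $\kappa(f)\in A^\an$ by
\begin{equation}\label{eq-kappa}
f(y)\equiv t^k\kappa(f)\mod t^{k+1}.
\end{equation}
The \emph{reduced Kodaira--Spencer class} of \cite[\S2.3]{Li} is
$\KS_\cZ=[\kappa]\in\fT^1_Z$, and $w(\cZ)$ denotes its weight. The class does not
depend on the choices (Appendix \ref{app-KS}). If $\Ord(\cZ)=\infty$, we put
$w(\cZ)=-\infty$.

\begin{lem}\label{lem-wt}
If $k=\Ord(\cZ)$ is finite, then $\KS_\cZ$ is nonzero and has weight $-k$.
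\end{lem}

\begin{proof}
Use the trivialization given by a splitting of order $k$ (Lemma \ref{lem-ord}),
and take $y_i\in R$ homogeneous of the same degree as $x_i$. By
\eqref{eq-kappa}, $\kappa$ lowers degrees by $k$.

Suppose that $\kappa(f)=\sum_i v_i\,\partial f/\partial x_i$ for all $f\in I$.
Passing to homogeneous components, we may assume $\deg v_i=\deg x_i-k$. Since
$2k\ge k+1$, Taylor's formula gives $f(y-t^kv)\equiv0$ modulo $t^{k+1}$ for all
$f\in I$. So $x_i\mapsto y_i-t^kv_i$ is a splitting of order $k+1$, which
contradicts Lemma \ref{lem-ord}.
\end{proof}

\section{The case of an ample divisor}\label{sec-ample}

Here we identify $\cX^\circ$ with the cone over $X$, and then identify splittings
with comfortable atlases. Let $L=\cO_X(D)$, so that $L|_D=N_D$, and let $s_D$ be
the section defining $D$.

\subsection{Degeneration to the cone}

Consider the blow-up of the ideal $(s_D,t)$ on $X\times\bC$. The complement of
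the strict transform of $D\times\bC$ is the open set on which $s_D$ generates
this ideal. It is the total space of $L^{-1}$, with fibre coordinate $t/s_D$, and
the strict transform of $X\times\{0\}$ is its zero section. Contracting the zero
section gives
\[
\cX^\circ=\Spec R,\qquad R=\bigoplus_{d\ge0}H^0(X,L^d),\qquad t=s_D\in R_1.
\]
The ring $R/tR$ is the image of $R$ in $A=\bigoplus_{d\ge0}H^0(D,L^d)$. By Serre
vanishing the two agree in large degrees, so $A$ is the normalization of $R/tR$.
The hypothesis of Theorem \ref{thm-wt} therefore says that $R/tR=A$ (compare
\cite[\S4.1]{Li} and \cite[\S3]{CH1}). It follows that
$H^0(X,L^j)\to H^0(D,L^j)$ is onto for every integer $j$; for $j<0$ the target
vanishes because $\dim D\ge1$.

Let $D_k\subset X$ be the subspace defined by $\cI^k$. Then restriction gives
\begin{equation}\label{eq-trunc}
R/(t^k)=\bigoplus_{d\ge0}H^0(D_k,L^d).
\end{equation}
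Indeed, the kernel of restriction is clearly $(t^k)$, and surjectivity follows by
induction on $k$. A section of $L^d$ on $D_{k+1}$ can be made to vanish on $D_k$
by subtracting an element of $R_d$. What remains is $t^k$ times a section of
$L^{d-k}$ on $D$, and that section extends to $X$.

\subsection{Proof of Theorem \ref{thm-wt}}

\begin{lem}\label{lem-geo}
For $k\ge1$ the following are equivalent.
\begin{enumerate}
\item[(1)] $D$ is $(k-1)$-comfortably embedded in $X$.
\item[(2)] There are a holomorphic retraction $\rho:D_k\to D$ and an isomorphism
$\rho^*(L|_D)\cong L|_{D_k}$ that is the identity over $D$.
\item[(3)] There is a splitting $\sigma:A\to R/(t^k)$ of order $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2). A chart gives a local retraction
$(\xi_\alpha,z_\alpha)\mapsto z_\alpha$ and a local frame
$e_\alpha=s_D/\xi_\alpha$ of $L$. The second congruence in \eqref{eq-cft} says
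that the retractions agree on $D_k$, so they define $\rho$. The first says that
$e_\alpha/e_\beta=\xi_\beta/\xi_\alpha$ is, on $D_k$, the pullback by $\rho$ of
its restriction to $D$. So the local isomorphisms
$\rho^*(e_\alpha|_D)\mapsto e_\alpha|_{D_k}$ agree.

(2)$\Rightarrow$(1). Choose local coordinates on $D$ and local frames of $L|_D$.
Pull them back to $D_k$ and extend them locally to functions $z_\alpha$ and
frames $e_\alpha$ on $X$. Put $\xi_\alpha=s_D/e_\alpha$. Then
$(\xi_\alpha,z_\alpha)$ is a chart near $D$. Modulo $\cI^k$ we have
$z_\beta\equiv\phi_{\beta\alpha}(z_\alpha)$ and
$\xi_\beta/\xi_\alpha=e_\alpha/e_\beta\equiv a_{\beta\alpha}(z_\alpha)$, where
$\phi_{\beta\alpha}$ and $a_{\beta\alpha}$ are the transition functions on $D$.
This is \eqref{eq-cft}.

(2)$\Rightarrow$(3). Pull back sections by $\rho$ and use \eqref{eq-trunc}.

(3)$\Rightarrow$(2). Since $L$ is ample, $D=\Proj A$ and $D_k=\Proj R/(t^k)$,
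with $\cO(1)=L$ on both. For homogeneous $g\in A$ of positive degree, $g$ and
$\sigma(g)$ are nonzero at the same points. The rule
$f/g\mapsto\sigma(f)/\sigma(g)$ for $\deg f=\deg g$ thus defines a retraction
$\rho$. The same rule for $\deg f=\deg g+1$ defines a map
$\rho^*(L|_D)\to L|_{D_k}$. This map is the identity over $D$, and hence is an
isomorphism.
\end{proof}

Lemmas \ref{lem-geo} and \ref{lem-ord} give $m(X,D)=\Ord(\cX^\circ)$, and Lemma
\ref{lem-wt} gives $\Ord(\cX^\circ)=-w(\cX^\circ)$. This proves Theorem
\ref{thm-wt}. \qed

\section{Analytic compactification}\label{sec-cpt}

We first reduce Theorem \ref{thm-cpt} to the construction of a single chart, and
then construct that chart on a branched cover.

\subsection{Reduction of Theorem \ref{thm-cpt} to Proposition \ref{prop-chart}}

Let $\bB$ be the unit disc, $\bB^*=\bB\setminus\{0\}$, and let $(\xi,z)$ be the
coordinates on $\bB^*\times\bB^{n-1}$. The \emph{logarithmic frame} consists of
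$\xi\partial_\xi$, the $\partial_{z^i}$, and their conjugates. We say that a
tensor is $O_{\log}(|\xi|^\eta)$ if its components in this frame, and all their
iterated derivatives along this frame, are $O(|\xi|^\eta)$.

\begin{prop}\label{prop-chart}
Let $0<\nu<\eta$, and let $J$ be a complex structure on $\bB^*\times\bB^{n-1}$
with $J-J_0=O_{\log}(|\xi|^\eta)$. Then there is a homeomorphism
$\Psi=(w,\zeta)$ between open neighborhoods of $0$ in $\bC\times\bC^{n-1}$ that
is a $J$-holomorphic chart away from $\{\xi=0\}=\{w=0\}$ and satisfies
\begin{equation}\label{eq-chart}
w=\xi+O(|\xi|^{1+\nu}),\qquad \zeta=z+O(|\xi|^{\nu}).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-cpt}, assuming Proposition
\ref{prop-chart}]
Put $\eta=\delta\lambda$ and fix $\nu$ with $m-1<\nu<\eta$. At a given point of
$D$, center a small bundle chart $(\xi,z)$ of $L$, with $\xi$ linear on the
fibres. Then $r$ is comparable to $|\xi|^{-\delta}$.

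Multiplying $\xi$ by a constant fixes the logarithmic frame, and it multiplies
$g_0$ and $r^2$ by the same constant. So in this frame the components of
$r^{-2}g_0$ and the Christoffel symbols of $g_0$ are smooth functions of $z$
alone. By the first fact and \eqref{eq-decay}, the components of
$\nabla^j(J-J_0)$ are $O(r^j\cdot r^{-\lambda-j})=O(|\xi|^\eta)$. By the second
fact and induction, a $j$-fold frame derivative of a component of $J-J_0$ is a
linear combination of components of the $\nabla^i(J-J_0)$ with $i\le j$, whose
coefficients are smooth in $z$. Hence $J-J_0=O_{\log}(|\xi|^\eta)$.

Proposition \ref{prop-chart} now covers $D$ by topological charts
$(w_\alpha,\zeta_\alpha)$ of $\overline U$ that are $J$-holomorphic away from
$D$. Their transition maps are continuous, and holomorphic away from
$\{w_\alpha=0\}$, so they are holomorphic by Riemann's extension theorem.
Together with the charts of $(U,J)$, they make $\overline U$ a complex manifold in
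which $D$ is a smooth divisor.

The bundle charts satisfy $\xi_\beta=a_{\beta\alpha}(z_\alpha)\xi_\alpha$ and
$z_\beta=\phi_{\beta\alpha}(z_\alpha)$ exactly. Since $|w_\alpha|$,
$|\xi_\alpha|$ and $|\xi_\beta|$ are comparable, \eqref{eq-chart} gives, near each
point of $D$ in an overlap,
\[
w_\beta-a_{\beta\alpha}(\zeta_\alpha)w_\alpha=O(|w_\alpha|^{1+\nu}),
\qquad
\zeta_\beta-\phi_{\beta\alpha}(\zeta_\alpha)=O(|w_\alpha|^{\nu}).
\]
The left-hand sides are holomorphic functions of $(w_\alpha,\zeta_\alpha)$, and
$\nu>m-1$. They are therefore divisible by $w_\alpha^{m+1}$ and $w_\alpha^m$
respectively. This is \eqref{eq-cft} with $k=m$. The same formulas show that $D$
keeps its complex structure and has normal bundle $L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-chart}}

Choose an integer $N\ge3/(\eta-\nu)$. Then there is an integer $q$ with
\begin{equation}\label{eq-Nq}
N\nu+1\le q<N\eta-1,
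\end{equation}
and necessarily $q\ge2$. Put
\[
p(\tau,z)=(\tau^N,z),\qquad \gamma(\tau,z)=(e^{2\pi\sqrt{-1}/N}\tau,z).
\]

\medskip\noindent\textbf{Step 1: a chart on the cover.}
Away from $\{\tau=0\}$ the map $p$ is a local diffeomorphism, so
$\tilde J=p^*J$ is a $\gamma$-invariant complex structure there. Also
$p^*J_0=J_0$, and $p$ sends $\tau\partial_\tau$ to $N\xi\partial_\xi$ and
$\partial_{z^i}$ to $\partial_{z^i}$. Hence
$\tilde J-J_0=O_{\log}(|\tau|^{N\eta})$.

Passing to the ordinary coordinate frame multiplies each component by a ratio of
two of the functions $1,\tau,\bar\tau$. This costs at most one power of $|\tau|$,
and each ordinary derivative costs at most one more. So in Euclidean terms
\[
|\partial^j(\tilde J-J_0)|\le C_j|\tau|^{N\eta-1-j}.
\]
By \eqref{eq-Nq} the exponent is positive for $j\le q$. Setting $\tilde J=J_0$
along $\{\tau=0\}$ therefore gives an almost complex structure of class $C^q$ on
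the whole polydisc, with
\begin{equation}\label{eq-flat}
\tilde J-J_0=O(|\tau|^q).
\end{equation}
Its Nijenhuis tensor is continuous and vanishes on a dense set, so it vanishes
everywhere. By the Newlander--Nirenberg theorem (Theorem \ref{thm-NN}), there is
a $\tilde J$-holomorphic chart $F$ of class $C^q$ near $0$.

\medskip\noindent\textbf{Step 2: normalizing the chart.}
Let $\bar\partial$ be the operator of the standard structure $J_0$. From
$dF\circ\tilde J=J_0\circ dF$ and \eqref{eq-flat} we get
$\bar\partial F=O(|\tau|^q)$. As $\bar\partial F$ is of class $C^{q-1}$, all its
derivatives of order at most $q-1$ vanish along $\{\tau=0\}$. Now expand
\[
F=\sum_{a+b<q}F_{ab}(z)\,\tau^a\bar\tau^b+O(|\tau|^q),\qquad
F_{ab}=\frac{1}{a!\,b!}\,\partial_\tau^a\partial_{\bar\tau}^bF\big|_{\tau=0}\in C^1.
\]
The vanishing just noted gives $F_{ab}=0$ for $b\ge1$, and
$\partial_{\bar z^i}F_{a0}=0$ for all $i$. Thus
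$P=\sum_{a<q}F_{a0}(z)\tau^a$ is holomorphic in the ordinary sense, and
$F=P+O(|\tau|^q)$. Since $q\ge2$, the differential $dP(0)=dF(0)$ is invertible.
So $G=P^{-1}\circ F$ is a $\tilde J$-holomorphic chart near $0$, and
\[
G=\id+O(|\tau|^q)
\]
because $P^{-1}$ is Lipschitz near $P(0)$.

\medskip\noindent\textbf{Step 3: descending the chart.}
The map $\gamma$ is complex linear and preserves both $\tilde J$ and $|\tau|$.
Hence the average
\[
H=\frac1N\sum_{j=0}^{N-1}\gamma^{-j}\circ G\circ\gamma^j
\]
is $\tilde J$-holomorphic, commutes with $\gamma$, and satisfies
$H=\id+O(|\tau|^q)$. In particular $dH(0)=\id$. So on a small polydisc $Q$
centered at $0$, the map $H$ is a $\gamma$-equivariant diffeomorphism onto an
open set.

Since $p$ is the quotient map by $\gamma$, there is an induced homeomorphism
\[
\Psi=(w,\zeta):p(Q)\to p(H(Q)),\qquad \Psi\circ p=p\circ H.
\]
With $\xi=\tau^N$, its components are
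\[
w=\big(\tau+O(|\tau|^q)\big)^N=\xi\,\big(1+O(|\xi|^{(q-1)/N})\big),
\qquad \zeta=z+O(|\xi|^{q/N}).
\]
This gives \eqref{eq-chart}, because $(q-1)/N\ge\nu$. After shrinking $Q$, it
also gives $\{w=0\}=\{\xi=0\}$. Away from this set, $p$ is locally biholomorphic
both from $\tilde J$ to $J$ and from $J_0$ to $J_0$, so $\Psi$ is a
$J$-holomorphic chart there. \qed

\begin{rem}
The proof uses \eqref{eq-decay} only for $j\le q$. The positivity of $L$ serves
only to make $g_0$ a metric. Proposition \ref{prop-chart} is local, and applies
equally to an exponentially asymptotically cylindrical end.
\end{rem}

\section{Appendices}

\subsection{The Newlander--Nirenberg theorem}

We use the theorem of \cite{NN} in the following standard form, for which see
Malgrange \cite{Mal} or Webster \cite{Web}, and also \cite{NW}.

\begin{thm}\label{thm-NN}
Let $j\ge1$ be an integer and $0<\alpha<1$. Let $J$ be an almost complex
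structure of class $C^{j,\alpha}$ near $0\in\mathbb R^{2n}$ whose Nijenhuis
tensor vanishes. Then there is a $C^{j+1,\alpha}$ diffeomorphism $F$ from a
neighborhood of $0$ onto an open subset of $\bC^n$ such that
$dF\circ J=J_0\circ dF$.
\end{thm}

Taking $j=q-1$, a structure of class $C^q$ with $q\ge2$ has holomorphic charts of
class $C^q$. This is all that Step 1 requires.

\subsection{Independence of choices in the Kodaira--Spencer class}\label{app-KS}

For completeness we check the standard fact that the class $[\kappa]$ of Section
\ref{sec-KS} is well defined. Replacing the lifts $y_i$ by $y_i+t^kv_i$ adds
$\sum_i v_i\,\partial f/\partial x_i$ to $\kappa(f)$, which does not change the
class.

Two trivializations differ by an automorphism of $A^\an[t]/(t^k)$ that is the
identity modulo $t$. This automorphism is unipotent, so it equals
$\exp(\sum_{j=1}^{k-1}t^jW_j)$ for some derivations $W_j$ of $A^\an$. The same
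formula defines an automorphism of $A^\an[t]/(t^{k+1})$. Write it as
$x_i\mapsto u_i(x,t)$, with $u(x,0)=x$.

Let $f_l$ be generators of $I$. For $f\in I$ we then have
$f(u(x,t))\equiv\sum_l h_l(x,t)f_l(x)$ modulo $t^{k+1}$, for some germs $h_l$
with $\sum_l h_l(x,0)f_l=f$. For the second trivialization we may use the lifts
$u(y,t)$, and
\[
f(u(y,t))\equiv\sum_l h_l(y,t)f_l(y)\equiv
t^k\sum_l h_l(x,0)\,\kappa(f_l)=t^k\kappa(f)\mod t^{k+1}.
\]
So both trivializations give the same class.

\end{document}
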